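\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf The Diagonal of $1/(1-e_1+ae_2+be_3)$ is Positive\\[10pt] Exactly Where Predicted}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm {\small \noindent{\bf Abstract.}
Let $\delta_n$ be the coefficient of $(x_1x_2x_3)^n$ in $1/(1-e_1+ae_2+be_3)$, where $e_1,e_2,e_3$ are the elementary symmetric polynomials in $x_1,x_2,x_3$. We determine all real pairs $(a,b)$ for which every $\delta_n$ is nonnegative. This proves a conjecture of Baryshnikov, Melczer, Pemantle and Straub. It contains the conjecture of Straub and Zudilin that, for $a\geq1$, the diagonal is positive if and only if $b\leq-a^3$. It also proves the diagonal case of Straub's conjecture on the positivity of all coefficients.}

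\section{Introduction}
A power series is called \emph{positive} if all its coefficients are positive. The \emph{diagonal} of a series in $x_1,x_2,x_3$ is the sequence of its coefficients at the monomials $(x_1x_2x_3)^n$. Even for simple rational functions, positivity can be hard to decide. The classical examples are Szeg\H{o}'s theorem \cite{Szego} that $1/(1-e_1+\frac34e_2)$ is positive and the theorem of Askey and Gasper \cite{AG77} that $1/(1-e_1+4e_3)$ is positive. See \cite{GRZ} for elementary methods and \cite{SZ} for the history.

Both examples belong to the family
$$
h_{a,b}=\frac1{1-e_1+ae_2+be_3}\qquad(a,b\in\mathbb R).
$$
Let $\delta_n=\delta_n(a,b)$ be its diagonal, so that $\delta_0=1$ and $\delta_1=6(1-a)-b$. For $a\leq1$ put $\psi(a)=2-3a+2(1-a)^{3/2}$. Let $a_0\approx-1.81$ be the solution of $\psi(a)=6(1-a)$, and define
$$
\varphi(a)=\begin{cases}
6(1-a),&\text{if $a\leq a_0$,}\\
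\psi(a),&\text{if $a_0\leq a\leq1$,}\\
-a^3,&\text{if $a\geq1$.}
\end{cases}
$$
Table~\ref{table:delta} shows the diagonal at four points of the curve $b=\varphi(a)$.
\begin{table}[h]
\caption{The numbers $\delta_n(a,\varphi(a))$ for $n\leq4$.\label{table:delta}}
\begin{center}
{\footnotesize
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$(a,b)\setminus n$&0&1&2&3&4\\\hline
$(-2,18)$&1&0&102&540&27306\\\hline
$(0,4)$&1&2&10&56&346\\\hline
$(1,-1)$&1&1&1&1&1\\\hline
$(2,-8)$&1&2&10&128&346\\\hline
\end{tabular}}
\end{center}
\end{table}

Straub \cite[Conjecture 1]{Straub} conjectured that $h_{a,b}$ is positive if and only if $a\leq1$, $b<6(1-a)$ and $b\leq\psi(a)$. Straub and Zudilin \cite[Conjecture 3.3]{SZ} conjectured that, for $a\geq1$, the diagonal is positive if and only if $b\leq-a^3$. Baryshnikov, Melczer, Pemantle and Straub \cite[Section 1.2]{BMPS} combined these into the conjecture that the diagonal is nonnegative precisely when $b\leq\varphi(a)$. The following two results are known, and we shall use both.
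\begin{itemize}
\item[(A)] If $0\leq a<1$, then $h_{a,\psi(a)}$ is positive (Straub \cite{Straub}; see also \cite[Example 3.1]{SZ}).
\item[(B)] If $a\geq a_0$ and $b>\varphi(a)$, then $\delta_n$ takes each sign infinitely often \cite[Section 1.3]{BMPS}.
\end{itemize}
It is also shown in \cite{BMPS} that $b<\varphi(a)$ implies $\delta_n>0$ for all sufficiently large $n$. That asymptotic result does not control the earlier terms, and the case $a>1$, $b=-a^3$ is left open there even for large $n$. We prove the whole conjecture.

\begin{thm}\label{thm:main}
We have $\delta_n(a,b)\geq0$ for all $n$ if and only if $b\leq\varphi(a)$. In that case every $\delta_n$ is positive, except that $\delta_1=0$ when $b=6(1-a)$.
\end{thm}

One of our lemmas comes from Guo and Zeng's proof \cite{GZ} that the descent distribution on involutions is unimodal. They turn a generating function into a linear recurrence, and they control terms of both signs by summation by parts. For $a<0$ we reduce the problem to an auxiliary sequence $r_n$ with a four-term recurrence. The reduction uses Ramanujan's cubic transformation, which Straub and Zudilin \cite[Section 3]{SZ} applied to the diagonal of Szeg\H{o}'s function. In place of an induction, we solve the recurrence by an integral. The lemma of Guo and Zeng, in integral form, then reduces infinitely many inequalities to the single inequality $r_3>0$. For $a>1$ we need a second tool. We write $\delta_n$ as a positive combination of squares by means of Clausen's formula, a device due to Askey and Gasper \cite{AG76}.

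The generating function and the recurrence are derived in Section~2, and Theorem~\ref{thm:main} is proved in Section~3. Section~4 contains two consequences and the questions that remain.

\section{A generating function and a linear recurrence}
Throughout the paper we write
$$
t=-a,\qquad \alpha=1-a,\qquad K(z)=\alpha+t(t^2+b)z,
$$
and
$$
f(X)={}_2F_1\left(\tfrac13,\tfrac23;1;X\right)=\sum_{j\geq0}c_jX^j,\qquad
c_j=\frac{(1/3)_j(2/3)_j}{j!^2}=\frac{(3j)!}{27^jj!^3}.
$$
The next formula appears in \cite[Section 3]{SZ} for the functions of Szeg\H{o} and of Askey and Gasper. Hypergeometric expressions for a larger family of diagonals are given in \cite{ABKM}. We include a short proof of the form we need.

\begin{thm}\label{thm:gf}
For all real $a$ and $b$, we have
\begin{equation}\label{eq:gf}
D(z):=\sum_{n\geq0}\delta_nz^n=\frac{f(X)}{1+bz},\qquad\text{where}\quad X=\frac{27zK(z)}{(1+bz)^3}.
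\end{equation}
\end{thm}
\begin{proof}
The coefficients on both sides are polynomials in $a$ and $b$, so we may assume $t>0$. Put $\Pi=(1+tx_1)(1+tx_2)(1+tx_3)$. Then $t(1-e_1+ae_2+be_3)=K(e_3)-\Pi$. Since $K(0)>1$, the expansion
$$
h_{a,b}=t\sum_{m\geq0}\Pi^mK(e_3)^{-m-1}
$$
converges uniformly near the origin. Let $L=1+t^3z$. By MacMahon's identity for cubes of binomial coefficients \cite{MacMahon}, the diagonal of $\Pi^m$ has the generating function
$$
\sum_{i=0}^m\binom mi^3(t^3z)^i=\sum_{j=0}^{\lfloor m/2\rfloor}\frac{(3j)!}{j!^3}\binom{m+j}{3j}(t^3z)^jL^{m-2j}.
$$
For small $z$ we have $|L|<|K|$, and
$$
\sum_{m\geq2j}\binom{m+j}{3j}\frac{L^{m-2j}}{K^{m+1}}=\frac{K^j}{(K-L)^{3j+1}}.
$$
The double sum converges absolutely for small $z$. Since $K-L=t(1+bz)$, summing over $j$ gives \eqref{eq:gf}.
\end{proof}

Let $\rho_1,\rho_2,\rho_3$ be the zeros of
$$
\chi(y)=y^3-3y^2+3ay+b.
$$
Then $\prod_i(1-\rho_ix)=U+V+W$, with $U=1+bx^3$, $V=-3x$ and $W=3ax^2$. Replace $x$ by $\omega x$ for each cube root of unity $\omega$ and multiply the results. The right-hand side becomes $U^3+V^3+W^3-3UVW$. With $z=x^3$, this reads
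\begin{equation}\label{eq:Q}
Q(z):=\prod_{i=1}^3(1-\rho_i^3z)=(1+bz)^3-27zK(z)=(1+bz)^3(1-X).
\end{equation}
Hence $Q(z)=1-q_1z+q_2z^2+q_3z^3$, where
$$
q_1=27\alpha-3b,\qquad q_2=3b^2-27t(t^2+b),\qquad q_3=b^3.
$$
Define the numbers $r_n$ by
$$
R(z):=Q(z)^{1/3}=1-\sum_{n\geq1}r_nz^n.
$$

\begin{thm}\label{thm:rec}
Put $r_0=-1$ and $r_{-1}=r_{-2}=0$. For $n\geq1$, we have
\begin{equation}\label{eq:rec}
3nr_n=(3n-4)q_1r_{n-1}-(3n-8)q_2r_{n-2}-(3n-12)q_3r_{n-3}.
\end{equation}
Moreover, with $E=\sum_{n\geq2}r_nz^n$, we have
\begin{equation}\label{eq:agm}
D(z)=\frac{f(\xi^3)}{1-\delta_1z-\frac23E},\qquad\text{where}\quad
\xi=\frac{3\alpha z+\frac13E}{1-\delta_1z-\frac23E}.
\end{equation}
\end{thm}
\begin{proof}
Logarithmic differentiation gives $3QR'=Q'R$, and \eqref{eq:rec} is the coefficient of $z^{n-1}$ in this equation. In particular $r_1=9\alpha-b$, so that
$$
1+bz+2R=3\left(1-\delta_1z-\tfrac23E\right),\qquad 1+bz-R=9\alpha z+E.
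$$
Thus $\xi=(1+bz-R)/(1+bz+2R)$, and therefore
$$
\frac{1-\xi}{1+2\xi}=\frac R{1+bz},\qquad 1+2\xi=\frac{3(1+bz)}{1+bz+2R}.
$$
Ramanujan's cubic transformation \cite{BB} states that, for small $\xi$,
$$
f\left(1-\Big(\frac{1-\xi}{1+2\xi}\Big)^3\right)=(1+2\xi)f(\xi^3).
$$
By \eqref{eq:Q}, the left-hand side is $f(X)$. Now \eqref{eq:agm} follows from \eqref{eq:gf}.
\end{proof}

The cases $n\leq3$ of \eqref{eq:rec} give $81r_3=5q_1^3-18q_1q_2-27q_3$, that is,
\begin{equation}\label{eq:r3}
r_3=27\alpha(45\alpha^2-15\alpha b+b^2)+18t(9\alpha-b)(t^2+b).
\end{equation}

\section{Positivity of the sequence $\delta_n$}
We begin with the integral form of \cite[Lemma 3.1]{GZ}, with the order of summation reversed.

\begin{lem}\label{lem:abel}
Let $g$ be continuous on $[0,A]$, and suppose that $T(v)=\int_v^Ag(u)\,du$ is positive for $0\leq v<A$. Let $x(u)$ be continuously differentiable, nonnegative and nondecreasing on $[0,A]$, and not identically zero. Then
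$$
\int_0^Ax(u)g(u)\,du>0.
$$
\end{lem}
This is clear on integrating by parts, since the integral equals $x(0)T(0)+\int_0^Ax'(v)T(v)\,dv$.

\begin{lem}\label{lem:rn}
Suppose that $Q(z)=(1-Az)(1-Bz)(1+Cz)$, where $A\geq B>0$ and $A>C>0$. If $r_3>0$, then $r_n>0$ for all $n\geq2$.
\end{lem}
\begin{proof}
Put
$$
Q^*(u)=(u-A)(u-B)(u+C)=u^3-q_1u^2+q_2u+q_3.
$$
Let $w(u)=|Q^*(u)|^{1/3}$ for $-C\leq u\leq A$, and $w(u)=0$ otherwise. With principal branches, the function
$$
G(u)=(u-A)^{1/3}(u-B)^{1/3}(u+C)^{1/3}
$$
extends analytically to $\mathbb C\setminus[-C,A]$. Near infinity it equals $uR(1/u)=u-\sum_{n\geq1}r_nu^{1-n}$. On the upper side of the cut, its argument is $\pi/3$ on $(B,A)$ and $2\pi/3$ on $(-C,B)$. So its imaginary part there is $\frac{\sqrt3}2w(u)$ in both cases. Shrinking a large circle onto the cut, we obtain
\begin{equation}\label{eq:moment}
r_n=-\frac1{2\pi i}\oint G(u)u^{n-2}\,du=\frac{\sqrt3}{2\pi}\int_{-C}^Aw(u)u^{n-2}\,du\qquad(n\geq2).
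\end{equation}
This settles the case of even $n$. For odd $n\geq3$, we rewrite \eqref{eq:moment} as
$$
r_n=\frac{\sqrt3}{2\pi}\int_0^Au^{n-3}g(u)\,du,\qquad g(u)=u\big(w(u)-w(-u)\big).
$$

We claim that there is $u_0\in[0,C]$ such that $g\leq0$ on $[0,u_0]$ and $g\geq0$ on $[u_0,A]$. On $[C,A]$ we have $w(-u)=0$, so $g\geq0$ there. On $(0,C)$, the function $g$ has the sign of $d(u)=|Q^*(u)|-Q^*(-u)$. There are two cases:
\begin{itemize}
\item If $B\geq C$, then $d(u)=2u(u^2+q_2)$ on $(0,C)$. This changes sign at most once, from negative to positive.
\item If $B<C$, then $d(u)=2u(u^2+q_2)$ on $(0,B]$. Since $d(B)=-Q^*(-B)<0$, it is negative on all of $(0,B]$. On $[B,C)$ we have $d(u)=2(q_1u^2-q_3)$, which is increasing because $q_1=A+B-C>0$.
\end{itemize}
The claim follows.

For $v\leq u_0$ we now have $T(v)\geq T(0)=2\pi r_3/\sqrt3>0$. For $u_0\leq v<A$ we have $T(v)>0$, because $g$ is positive immediately to the left of $A$. Lemma~\ref{lem:abel} with $x(u)=u^{n-3}$ gives $r_n>0$.
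\end{proof}

One part of the region needs no argument of this kind. With $y_i=x_i/(1-x_i)$, we have
$$
1-e_1+ae_2+be_3=\big[1-\alpha e_2(y)-(2-3a-b)e_3(y)\big]\prod_{i=1}^3(1-x_i).
$$
Expanding a geometric series, we see that
\begin{equation}\label{eq:easy}
h_{a,b}\text{ is positive whenever $a\leq1$ and $b\leq2-3a$.}
\end{equation}

\begin{thm}\label{thm:neg}
If $a<0$ and $b\leq\varphi(a)$, then $\delta_n>0$ for all $n\geq2$.
\end{thm}
\begin{proof}
Put $k=\sqrt\alpha>1$. Then $\psi(a)-6\alpha=2k^3-3k^2-1$. This cubic has exactly one positive zero $k_0=\sqrt{1-a_0}$, and evaluating it at $5/3$ and $17/10$ shows that $5/3<k_0<17/10$. In particular, $\varphi(a)=\min\{6\alpha,\psi(a)\}$. By \eqref{eq:easy}, we may assume that $b>2-3a$.

We first locate the zeros of $\chi$. We have
$$
\chi(0)=b>0,\qquad \chi(1)=b-2+3a>0,\qquad \chi(1+k)=b-\psi(a)\leq0,
$$
and $\chi'(1+k)=0$. So the zeros are real, and we may label them so that
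$$
\rho_3<0<1<\rho_2\leq1+k\leq\rho_1.
$$
If $t\leq2$, then $\rho_2\leq1+\sqrt3<3$. If $t>2$, then $\chi(3)=b-9t\leq6-3t<0$, and again $\rho_2<3$. Hence $\rho_1+\rho_3=3-\rho_2>0$. Therefore $Q$ has the form required in Lemma~\ref{lem:rn}, with $A=\rho_1^3$, $B=\rho_2^3$ and $C=-\rho_3^3$.

Next we show that $r_3>0$. By \eqref{eq:r3},
$$
\frac{\partial r_3}{\partial b}=(54\alpha-36t)b-405\alpha^2+162t\alpha-18t^3.
$$
This is increasing in $b$, and at $b=6\alpha$ it equals $-81\alpha^2-54t\alpha-18t^3<0$. Thus $r_3$ is decreasing in $b$ for $b\leq6\alpha$, and it suffices to treat $b=\varphi(a)$.
\begin{itemize}
\item If $a\leq a_0$, then $b=6\alpha$ and \eqref{eq:r3} becomes
$$
r_3=27\alpha(2t+3)(t^2-3).
$$
This is positive, because $t\geq k_0^2-1>16/9>\sqrt3$.
\item If $a_0\leq a<0$, then $b=\psi(a)$, and the zeros of $\chi$ are $1+k$, $1+k$ and $1-2k$. So $A=B$, and
$$
81r_3=5q_1^3-18q_1q_2-27q_3=(A+C)^2(4A-5C).
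$$
This is positive, because $k<17/10$ gives
$$
\frac CA=\Big(\frac{2k-1}{k+1}\Big)^3<\Big(\frac89\Big)^3<\frac45.
$$
\end{itemize}

By Lemma~\ref{lem:rn}, we have $r_n>0$ for all $n\geq2$. Since $\delta_1=6\alpha-b\geq0$, the series $\xi$ in \eqref{eq:agm} has nonnegative coefficients, and so has $f(\xi^3)$. It follows from \eqref{eq:agm} that $\delta_n\geq\frac23r_n>0$ for $n\geq2$.
\end{proof}

We turn to $a>1$. Write $f_j(X)={}_2F_1(\frac13,\frac23;j+1;X)$, so that $f_0=f$.

\begin{lem}\label{lem:squares}
For $0\leq\lambda\leq1$ and every integer $j\geq0$, the series
$$
S_j(w)=\frac1{1-w}\,f_j\left(\frac{-4\lambda w}{(1-w)^2}\right)
$$
is positive.
\end{lem}
\begin{proof}
For $j\geq1$ we have $f_j(X)=j\int_0^1f(uX)(1-u)^{j-1}\,du$, as one sees by comparing coefficients. So it is enough to treat $j=0$. The coefficient of $w^n$ in $S_0$ is
$$
s_n=\sum_{m=0}^n\binom{n+m}{2m}\frac{(1/3)_m(2/3)_m}{m!^2}(-4\lambda)^m.
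$$
For the Legendre polynomial $P_n$, Clausen's formula (see \cite{AAR}) reads
\begin{equation}\label{eq:clausen}
P_n\big(\sqrt{1-\lambda}\big)^2=\sum_{m=0}^n\binom{n+m}{2m}\frac{(1/2)_m^2}{m!^2}(-4\lambda)^m.
\end{equation}
Gauss's evaluation of ${}_2F_1$ at $1$ gives
$$
\frac{(1/3)_m(2/3)_m}{(1/2)_m^2}
=\frac{\sqrt3}2\cdot\frac{\Gamma(m+\frac13)\Gamma(m+\frac23)}{\Gamma(m+\frac12)^2}
=\frac{\sqrt3}2\sum_{i\geq0}\frac{(1/6)_i^2}{i!\,(m+2/3)_i}.
$$
By the beta integral, the last sum equals $1+\int_0^1u^m\theta(u)\,du$, where
$$
\theta(u)=u^{-1/3}\sum_{i\geq1}\frac{(1/6)_i^2}{i!\,(i-1)!}(1-u)^{i-1}>0\qquad(0<u<1).
$$
Combining this with \eqref{eq:clausen}, we find that
$$
s_n=\frac{\sqrt3}2\left[P_n\big(\sqrt{1-\lambda}\big)^2+\int_0^1P_n\big(\sqrt{1-\lambda u}\big)^2\theta(u)\,du\right].
$$
The square under the integral is a nonnegative polynomial in $u$ on $[0,1]$, and it equals $1$ at $u=0$. Hence $s_n>0$.
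\end{proof}

\begin{thm}\label{thm:pos}
If $a>1$ and $b\leq-a^3$, then $\delta_n>0$ for all $n\geq0$.
\end{thm}
\begin{proof}
Put $\beta=-b\geq a^3$. Since $\chi'(y)=3(y-1)^2+3(a-1)>0$ for real $y$, the cubic $\chi$ has one real zero $\rho$ and two nonreal zeros $\sigma,\bar\sigma$, with $\rho|\sigma|^2=\beta$. Moreover $\chi(\beta^{1/3})=3\beta^{1/3}(a-\beta^{1/3})\leq0$. Therefore
$$
\rho^3\geq\beta\geq|\sigma|^3.
$$
Write $\sigma^3=\mu+i\nu$ with $\mu,\nu$ real. Then $\mu<\beta$. Indeed, otherwise $\sigma^3=\bar\sigma^3=\rho^3=\beta$, so the zeros of $\chi$ would be the three cube roots of $\beta$, whose sum is $0$ and not $3$.

By \eqref{eq:Q}, we have $1-X=(1-X_0)(1-Y)$, where
$$
X_0=1-\frac{(1-\sigma^3z)(1-\bar\sigma^3z)}{(1-\beta z)^2},\qquad Y=\frac{(\rho^3-\beta)z}{1-\beta z}.
$$
Both series vanish at $z=0$, and $Y$ has nonnegative coefficients. Euler's transformation of ${}_2F_1$ gives
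$$
\frac{f^{(j)}(X_0)}{j!}=c_j\,{}_2F_1\left(j+\tfrac13,j+\tfrac23;j+1;X_0\right)=c_j(1-X_0)^{-j}f_j(X_0).
$$
Since $X=X_0+(1-X_0)Y$, Taylor's formula and \eqref{eq:gf} yield
\begin{equation}\label{eq:addition}
D(z)=\sum_{j\geq0}c_jY^j\,\frac{f_j(X_0)}{1-\beta z}.
\end{equation}

It remains to show that each series $f_j(X_0)/(1-\beta z)$ is positive. Define
$$
\varepsilon=\frac{\beta^2-\mu^2-\nu^2}{2(\beta-\mu)},\qquad
\kappa=\frac{(\beta-\mu)^2+\nu^2}{2(\beta-\mu)},\qquad
\lambda=\frac{(\beta-\mu)^2}{(\beta-\mu)^2+\nu^2}.
$$
Then $\varepsilon\geq0$, $\kappa>0$, $\varepsilon+\kappa=\beta$ and $0<\lambda\leq1$. Put $w=\kappa z/(1-\varepsilon z)$, so that $1-w=(1-\beta z)/(1-\varepsilon z)$. As $4\lambda\kappa=2(\beta-\mu)$, we have
$$
X_0=-\frac{2(\beta-\mu)z(1-\varepsilon z)}{(1-\beta z)^2}=\frac{-4\lambda w}{(1-w)^2}.
$$
Consequently,
$$
\frac{f_j(X_0)}{1-\beta z}=\frac1{1-\varepsilon z}\,S_j\left(\frac{\kappa z}{1-\varepsilon z}\right),
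$$
and this series is positive by Lemma~\ref{lem:squares}. So every term of \eqref{eq:addition} has nonnegative coefficients, and the term $j=0$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $b>\varphi(a)$. If $a\leq a_0$, then $\delta_1<0$. If $a>a_0$, then some $\delta_n$ is negative by (B).

Suppose now that $b\leq\varphi(a)$. The cases $a<0$ and $a>1$ follow from Theorems~\ref{thm:neg} and~\ref{thm:pos}, together with the values of $\delta_0$ and $\delta_1$. The case $a=1$ follows from \eqref{eq:easy}. For $0\leq a<1$, the series
$$
h_{a,b}=\sum_{m\geq0}\big(\psi(a)-b\big)^me_3^m\,h_{a,\psi(a)}^{m+1}
$$
is positive by (A).
\end{proof}

\section{Further remarks and open problems}
The range $a>1$ has a more symmetric description.

\begin{cor}\label{cor:circ}
Let $p,q,r>0$. The coefficient of $(x_1x_2x_3)^n$ in
$$
(px_1+qx_2-rx_3)^n(px_2+qx_3-rx_1)^n(px_3+qx_1-rx_2)^n
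$$
is positive for every $n$ if and only if $1/r\geq1/p+1/q$.
\end{cor}
\begin{proof}
By MacMahon's master theorem \cite{MacMahon}, this coefficient equals $p^{3n}\delta_n(a,b)$, where
$$
a=\frac{p^2+qr}{p^2}>1,\qquad b=-\frac{p^3+q^3-r^3+3pqr}{p^3}.
$$
A direct computation gives
$$
p^6(-a^3-b)=(pq)^3+(-pr)^3+(-qr)^3-3(pq)(-pr)(-qr).
$$
The right-hand side is $pq-pr-qr$ times a positive number. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{rmk}
On the boundary $b=-a^3$, formula \eqref{eq:gf} reduces to
$$
\delta_n=a^{3n}\,{}_4F_3\left(-n,n+1,\tfrac13,\tfrac23;\tfrac12,1,1;\frac{27(a-1)}{4a^3}\right).
$$
For $a\geq1$ the argument lies in $[0,1]$, and it equals $1$ at $a=3/2$. The proof of Lemma~\ref{lem:squares} writes this ${}_4F_3$ as an average of squares of Legendre polynomials.
\end{rmk}

Straub and Zudilin \cite[Conjecture 3.2]{SZ} also conjectured that, for $a\leq1$, the series $h_{a,b}$ is positive as soon as its diagonal is. They recall in \cite[Section 2]{SZ} that positivity of $h_{a,b}$ forces $a\leq1$. By Theorem~\ref{thm:main}, for $a\leq1$ the diagonal is positive exactly when $b<6(1-a)$ and $b\leq\psi(a)$. This gives the following.

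\begin{cor}
Conjecture 1 of \cite{Straub} and Conjecture 3.2 of \cite{SZ} are equivalent.
\end{cor}

We have not proved these two conjectures. What remains is the positivity of the off-diagonal coefficients for $a<0$, and for these we know no analogue of \eqref{eq:agm}. It would also be interesting to have a combinatorial proof of Corollary~\ref{cor:circ}, and to extend Theorem~\ref{thm:main} to real powers of $h_{a,b}$.

\begin{thebibliography}{99}
\small
\bibitem{ABKM} Y. Abdelaziz, S. Boukraa, C. Koutschan and J.-M. Maillard, Diagonals of rational functions, pullbacked ${}_2F_1$ hypergeometric functions and modular forms, arXiv:1805.04711.

\bibitem{AAR} G. E. Andrews, R. Askey and R. Roy, \emph{Special Functions}, Cambridge University Press, 1999.

\bibitem{AG76} R. Askey and G. Gasper, Positive Jacobi polynomial sums, II, Amer. J. Math. 98 (1976), 709--737.

\bibitem{AG77} R. Askey and G. Gasper, Convolution structures for Laguerre polynomials, J. Analyse Math. 31 (1977), 48--68.

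\bibitem{BMPS} Y. Baryshnikov, S. Melczer, R. Pemantle and A. Straub, Diagonal asymptotics for symmetric rational functions via ACSV, AofA 2018, LIPIcs 110, Article 12; arXiv:1804.10929.

\bibitem{BB} J. M. Borwein and P. B. Borwein, A cubic counterpart of Jacobi's identity and the AGM, Trans. Amer. Math. Soc. 323 (1991), 691--701.

\bibitem{GRZ} J. Gillis, B. Reznick and D. Zeilberger, On elementary methods in positivity theory, SIAM J. Math. Anal. 14 (1983), 396--398.

\bibitem{GZ} V. J. W. Guo and J. Zeng, The Eulerian distribution on involutions is indeed unimodal, J. Combin. Theory Ser. A 113 (2006), 1061--1071.

\bibitem{MacMahon} P. A. MacMahon, \emph{Combinatory Analysis}, Vol. I, Cambridge University Press, 1915.

\bibitem{Straub} A. Straub, Positivity of Szeg\H{o}'s rational function, Adv. in Appl. Math. 41 (2008), 255--264.

\bibitem{SZ} A. Straub and W. Zudilin, Positivity of rational functions and their diagonals, J. Approx. Theory 195 (2015), 57--69.

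\bibitem{Szego} G. Szeg\H{o}, \"Uber gewisse Potenzreihen mit lauter positiven Koeffizienten, Math. Z. 37 (1933), 674--688.
\end{thebibliography}
\end{document}
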